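\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ot}{\otimes}\newcommand{\io}{\iota}
\newcommand{\de}{\Delta}\newcommand{\deh}{\hat\Delta}
\newcommand{\op}{^{\mathrm{op}}}\newcommand{\st}{^{\mathrm{st}}}
\newcommand{\Mh}{\hat M}\newcommand{\Wh}{\hat W}\newcommand{\Jh}{\hat J}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\te}{\theta}
\newcommand{\om}{\omega}\newcommand{\vfi}{\varphi}\newcommand{\la}{\Lambda}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\Xt}{\tilde X}\newcommand{\Yt}{\tilde Y}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Tr}{\operatorname{Tr}}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
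\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf Extensions of locally compact quantum groups without the cleftness assumption
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We describe all extensions of second countable locally compact quantum groups. They
correspond bijectively to generalized matched pairs, in which the matching automorphism is replaced
by a Morita self-equivalence, and each of them is a bicrossed product built from these data. The
cocycle bicrossed products of Vaes and Vainerman form the special case of cleft extensions. We prove
that cleftness is automatic when both ends have trivial scaling group, in particular for Kac algebras
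and for groups, and when one end is properly infinite. We also construct an extension that is not cleft.
\end{abstract}

\section*{Introduction}

G.I.~Kac \cite{Kac} showed that every extension of a finite group by the dual of a finite group is
given by a matched pair of groups and two compatible cocycles. The underlying construction, the
bicrossed product, was developed by S.~Majid \cite{Maj} and by S.~Baaj and G.~Skandalis \cite{BS}.
Its general operator algebraic form is due to S.~Vaes and L.~Vainerman \cite{VV}. They attach a locally
compact (l.c.) quantum group to every cocycle matching of l.c.\ quantum groups $(M_1,\de_1)$ and
$(M_2,\de_2)$, and prove that the extensions so obtained are exactly the \emph{cleft} ones, that is,
those admitting a unitary cross section.

Cleftness is known to be automatic in finite dimension, by H.-J.~Schneider's work \cite{Schn}, and
when $M_1$ and $M_2$ come from discrete groups \cite[Theorem 4.1]{VV}. The subsequent classification
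results for l.c.\ groups \cite{VV2,BSV} concern cleft extensions. For a general extension,
K.~De Commer \cite[Proposition 2.9]{DC} proved that the translation action is Galois, and P.~Kasprzak
and P.M.~So\l tan \cite{KS} expressed exactness in terms of coideals. We know of no earlier description
of arbitrary extensions. The aim of this paper is to give one, and to determine when it reduces to
that of \cite{VV}. We assume throughout that all von Neumann algebras have separable predual, a
restriction which is not made in \cite{VV}. The results of \cite{VV} are used as a tool and are
recalled in the Preliminaries.

In Section 1 we show that every extension has a matrix valued cross section, and that it becomes cleft
after taking the direct product with the $ax+b$-group. Removing an obstruction by amplification is a
familiar device, compare \cite[Section 1.2]{VV}. We deduce that an extension $(M,\de)$ is cleft if and
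only if $M_1\ot M_2$ acts standardly on $L^2(M)$ (Theorem \ref{criterion}). This is the case whenever
$M_1$ or $M_2$ is properly infinite.

In Section 2 we define generalized matched pairs and prove that their bicrossed products are l.c.\
quantum groups (Theorem \ref{construction}). Our bookkeeping is modelled on the grids of squares in
\cite{BSV}. For the use of monoidal categories in the extension theory of Hopf algebras we refer to
P.~Schauenburg \cite{Sch}.

Section 3 contains the main result, Theorem \ref{main}: the construction of Section 2 is a bijection
onto the set of \emph{all} extensions, up to isomorphism.

In Section 4 we prove that every extension is cleft when $M_1$ and $M_2$ have trivial scaling groups
(Theorem \ref{kac}). This carries Kac's theorem over to all Kac algebras, and it shows that the cohomology
of \cite{BSV} classifies all extensions of l.c.\ groups. The proof compares a dimension with a modular
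operator, an idea which goes back to \cite{HLS}. For compact quantum groups of Kac type, a related
equality of dimensions was obtained in \cite[Proposition 5.5]{DKSS}.

In Section 5 we combine the monoidal equivalences of J.~Bichon, A.~De Rijdt and S.~Vaes \cite{BDV}
with equivariantization (see \cite{BN} for the associated exact sequences) to obtain an extension
which is not cleft. So Theorem \ref{main} covers strictly more extensions than \cite{VV}.

\section*{Preliminaries}

All Hilbert spaces are separable. We use the notation of \cite{VV}, and quote that paper with the
numbering of its arXiv version. A l.c.\ quantum group $(M,\de)$ \cite{KV1,KV2} has a left Haar weight
$\vfi$ with GNS-construction $(H,\io,\la)$, modular group $(\sigma_t)$, modular operator $\nabla$ and
modular conjugation $J$. It has a multiplicative unitary $W\in M\ot\Mh$, a unitary antipode $R$, a
scaling group $(\tau_t)$ and a modular element $\delta$. Hats refer to the dual, and indices to
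$(M_i,\de_i)$. We work mostly with $\Wh=\Sigma W^*\Sigma\in\Mh\ot M$. For $x\in\Mh$ and $y\in M$,
\begin{gather*}
\deh(x)=\Wh^*(1\ot x)\Wh,\qquad \de\op(y)=\Wh(y\ot1)\Wh^*,\qquad (J\ot\Jh)\Wh(J\ot\Jh)=\Wh^*,\\
(\deh\ot\io)(\Wh)=\Wh_{13}\Wh_{23},\qquad(\io\ot\de\op)(\Wh)=\Wh_{12}\Wh_{13},\qquad
\hat R(x)=Jx^*J,\qquad R(y)=\Jh y^*\Jh .
\end{gather*}
Further $M\vee\Mh=B(H)$, $M\cap\Mh'=\C$, and $J\Jh$ is a scalar multiple of $\Jh J$. We write
$\lambda(\om)=(\om\ot\io)(W)$. The set $\cI$ consists of those $\om\in M_*$ for which there is a vector
$\xi(\om)$ with $\om(z^*)=\langle\xi(\om),\la(z)\rangle$ for all $z\in\cN_\vfi$. For these,
$\hat\la(\lambda(\om))=\xi(\om)$ and $\xi(y\om)=y\xi(\om)$, where $y\om=\om(\,\cdot\,y)$.
The unitaries $P^{it}$ implement $\tau_t$ and $\hat\tau_t$, commute with $J$ and $\Jh$, are trivial when
$(\tau_t)$ is, and satisfy \cite[Proposition 2.13]{KV2}
\begin{equation}\label{modular}\tag{P}
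\nabla^{it}=P^{it}\,\Jh\hat\delta^{it}\Jh,\qquad \hat\nabla^{it}=P^{it}\,J\delta^{it}J .
\end{equation}

A \emph{quantum subalgebra} of $M$ is a von Neumann subalgebra $N$ such that $(N,\de|_N)$ is a l.c.\
quantum group. We need the following results.

\begin{itemize}
\item[(F1)] A von Neumann subalgebra $N$ with $\de(N)\subset N\ot N$ is a quantum subalgebra if and only
if it is invariant under $R$ and $(\tau_t)$ \cite[Proposition A.5]{BV}. These then restrict to the unitary
antipode and the scaling group of $N$ \cite[Proposition 5.45]{KV1}.
\item[(F2)] If $\rho:N\to M\ot N$ is an action and $N$ acts standardly on $H_N$, there is a unitary
$U\in M\ot B(H_N)$ with $\rho(z)=U(1\ot z)U^*$ \cite{V}.
\item[(F3)] If $\kappa$ is an action of $(\Mh,\deh\op)$ on $N$ and $X\in M\ot N$ is a unitary with
$(\io\ot\kappa)(X)=W_{12}X_{13}$, then $N$ is generated by $N^\kappa$ and the slices $(\om\ot\io)(X)$
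\cite[Proposition 1.22]{VV}.
\item[(F4)] A quantum subalgebra $M_1\subset\Mh$ defines actions $\mu,\te:M\to\Mh_1\ot M$ by
$(\mu\ot\io)(W)=\Wh_{1,13}W_{23}$ and $(\te\ot\io)(W)=W_{23}\Wh_{1,13}$. One has
$\te=(\hat R_1\ot R)\mu R$, $M^\mu=M\cap M_1'$, and
$\la((\om\ot\io)\mu(z))=(\io\ot\om)(W_1)\la(z)$ for $z\in\cN_\vfi$ \cite[Proposition 3.1]{VV}.
\end{itemize}

An \emph{extension} of $(M_2,\de_2)$ by $(\Mh_1,\deh_1)$ is a l.c.\ quantum group $(M,\de)$ containing
$M_2\subset M$ and $M_1\subset\Mh$ as quantum subalgebras, with $M^\te=M_2$. An isomorphism of extensions
is an isomorphism of l.c.\ quantum groups which is the identity on $M_2$ and whose dual is the identity on
$M_1$. By part 1.a) of the proof of \cite[Theorem 3.5]{VV}, exactness is equivalent to either of
$$M_2=M\cap M_1',\qquad M_1=\Mh\cap M_2' .$$
So $(\Mh,\deh)$ is again an extension, with the roles of $M_1$ and $M_2$ exchanged. Flipping the legs of its
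action $\te$ we get $\eta:\Mh\to\Mh\ot\Mh_2$, with fixed point algebra $M_1$. We have
\begin{equation}\label{translation}\tag{T}
(\io\ot\te)(\Wh)=W_{1,12}\Wh_{13},\qquad(\eta\ot\io)(\Wh)=\Wh_{13}\Wh_{2,23}.
\end{equation}
We put $T=(\hat\vfi_1\ot\io)\te$. The extension is \emph{cleft} if there is a unitary $X\in M_1\ot M$ with
$(\io\ot\te)(X)=W_{1,12}X_{13}$ \cite[Propositions 1.22, 1.24]{VV}.

We write $A=M_1\ot M_2$, acting on $H_1\ot H_2$. The commutants $M_1'$, $M_2'$ are always taken in $B(H)$.
A \emph{cocycle matching} $(m,\cU,\cV)$ is the case $K=\C$, $p=1$ of Definition \ref{matching} below. This
is \cite[Definition 2.1]{VV} with the relations regrouped and $\tau$ renamed $m$. Put $\al(y)=m(1\ot y)$
and $\be(x)=m(x\ot1)$. The main results of \cite{VV} are used in the following form.

\begin{itemize}
\item[(F5)] Given a cocycle matching, let $\Xt=W_{1,12}\cU^*$ and $\Yt=\cV\Wh_{2,23}$. Then
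$(\be\ot\io)(\Xt)(\io\ot\al)(\Yt)$ is the unitary $\Wh$ of a l.c.\ quantum group $(M,\de)$, for a
GNS-construction on $H_1\ot H_2$. The maps $\al$, $\be$ make it a cleft extension, and $\Xt\in M_1\ot M$,
$\Yt\in\Mh\ot M_2$ \cite[Theorem 2.13, Propositions 2.9, 3.4]{VV}.
\item[(F6)] Given a cleft extension and a unitary $X$ as above, the formulas \eqref{recipe} below define a cocycle
matching. The weight $\vfi=\vfi_2T$ is a left Haar weight, $\sigma_t$ restricts to the modular group
of $\vfi_2$, and there is a unitary $L:H_1\ot H_2\to H$ such that
\begin{gather*}
L(\xi_1(\om)\ot\la_2(y))=\la((\om\ot\io)(X)\,y)\qquad(\om\in\cI_1,\ y\in\cN_{\vfi_2}),\\
L\,m(x\ot y)\,L^*=xy,\qquad L(J_1xJ_1\ot J_2yJ_2)L^*=\Jh x\Jh\;JyJ\qquad(x\in M_1,\ y\in M_2).
\end{gather*}
This is \cite[Theorem 3.5]{VV}, with the explicit formulas of parts 1 and 2 of its proof.
\end{itemize}

A von Neumann algebra acts \emph{standardly} if its representation is equivalent to the GNS-representation
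of a normal semifinite faithful (n.s.f.) weight. For comparison of projections and coupling functions we refer
to \cite[Chapter V]{Tak}.

\section{Cross sections and a criterion for cleftness}

In this section $(M,\de)$ is an arbitrary extension. We put
$$N_1=\Jh M_1\Jh,\qquad N_2=JM_2J .$$
By (F1), conjugation by $J$ preserves $M_1$ and $N_1$ and exchanges $M_2$ and $N_2$. Conjugation by $\Jh$
preserves $M_2$ and $N_2$ and exchanges $M_1$ and $N_1$. Hence the four algebras commute with each other,
and exactness gives
\begin{equation}\label{commutants}
M_2'=M'\vee N_1,\qquad N_2'=M\vee M_1,\qquad N_1'=\Mh\vee M_2 .
\end{equation}

\subsection{Frames and stabilization}

By \eqref{translation} and $M^\te=M_2$, the space
$$\cX=\{X\in M_1\ot M\mid(\io\ot\te)(X)=W_{1,12}X_{13}\}$$
consists of those $X\in M_1\ot M$ for which $\Wh^*X\in\Mh\ot M_2$. It is $\sigma$-weakly closed, and
$\cX^*\cX\subset A$, $\cX A\subset\cX$, $(1\ot M_2)\cX\subset\cX$. The extension is cleft if and only if $\cX$
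contains a unitary.

\begin{definition}
A \emph{frame} is a finite or countable row $X=(X_i)_{i\in I}$ of elements of $\cX$ with $\sum_iX_iX_i^*=1$.
We view it as a coisometry in $B(K,\C)\ot M_1\ot M$, where $K=\ell^2(I)$, and put $p=X^*X\in B(K)\ot A$.
\end{definition}

\begin{proposition}\label{frames}
There is a unitary in $M_1\ot M\ot B(\ell^2)$ whose matrix entries all belong to $\cX$. Frames exist, and for every
frame the projection $p$ has central support $1$.
\end{proposition}
\begin{proof}
Define $\rho(z)=\Wh(1\ot z)\Wh^*$ for $z\in M_2'$. Then $\rho(z)=1\ot z$ for $z\in M'$, while for $x\in M_1$
$$\rho(\Jh x\Jh)=(J\ot\Jh)\de_1(x)(J\ot\Jh)\in M_1\ot N_1 .$$
By \eqref{commutants}, $\rho(M_2')\subset M_1\ot M_2'$. Since $(\deh\op\ot\io)(\Wh)=\Wh_{23}\Wh_{13}$, the map $\rho$
is an action of $(M_1,\de_1\op)$. Any two faithful normal representations of $M_2'$ become equivalent after
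tensoring with $\ell^2$. So (F2) provides a unitary $Z_0\in M_1\ot B(H\ot\ell^2)$ with
$Z_0(1\ot z\ot1)Z_0^*=\rho(z)\ot1$ for all $z\in M_2'$. Then $\Wh_{12}^*Z_0$ commutes with $1\ot M_2'\ot1$, so it
lies in $\Mh\ot M_2\ot B(\ell^2)$. It follows that $Z_0\in M_1\ot M\ot B(\ell^2)$ and that its entries are in $\cX$.

Any row of $Z_0$ is a frame. Let $X$ be a frame and $c$ a central projection of $A$ with $pc=0$. Then $Xc=0$, hence
$X'c=X(X^*X')c=0$ for all $X'\in\cX$. Applying this to the entries of $Z_0$ gives $c=0$.
\end{proof}

We fix a l.c.\ quantum group $(M_0,\de_0)$ with $M_0$ properly infinite, say the group von Neumann algebra of the
$ax+b$-group, and a unital embedding $B(\ell^2)\subset M_0$. The tensor product $M\st=\Mh_0\ot M$ has dual $M_0\ot\Mh$,
and $\Wh\st=W_0\Wh$, where the two factors act on different legs. Since $\Mh_0\cap M_0'=\C$, it is an extension for
the quantum subalgebras $1\ot M_2$ and $M_0\ot M_1$. We call it the \emph{stabilization}.

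\begin{corollary}\label{stable}
The stabilization of every extension is cleft.
\end{corollary}
\begin{proof}
View $Z_0$ in $M_0\ot M_1\ot M$ and put $Z=W_0Z_0$. This is a unitary in $(M_0\ot M_1)\ot M\st$, and
$(\Wh\st)^*Z=\Wh^*Z_0\in(M_0\ot\Mh)\ot M_2$.
\end{proof}

\subsection{The space $L^2(M)$ as a bimodule}

\begin{proposition}\label{gns}
The weight $\vfi=\vfi_2T$ is a left Haar weight and $\sigma_t$ restricts to the modular group of $\vfi_2$. For
$X\in\cX$ there is a bounded operator $L_X:H_1\ot H_2\to H$ with
$$L_X(\xi_1(\om)\ot\la_2(y))=\la((\om\ot\io)(X)\,y)\qquad(\om\in\cI_1,\ y\in\cN_{\vfi_2}).$$
For $X,X'\in\cX$, $x\in M_1$ and $y\in M_2$ we have $L_X^*L_{X'}=X^*X'$, $L_{(1\ot y)X}=yL_X$ and
\begin{equation}\label{right}
L_X(J_1xJ_1\ot J_2yJ_2)=\Jh x\Jh\;JyJ\;L_X .
\end{equation}
If $(X_i)$ is a frame, the row $L=(L_{X_i})$ is a unitary from $p(K\ot H_1\ot H_2)$ onto $H$.
\end{proposition}
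\begin{proof}
Apply (F6) to $M\st$ and $Z$. By uniqueness of Haar weights, $\vfi_2T\st=\hat\vfi_0\ot\vfi$ for a left Haar weight
$\vfi$ of $M$. As $T\st(b\ot z)=\hat\vfi_0(b)1\ot T(z)$ for positive $b$ and $z$, we get $\vfi=\vfi_2T$. The
assertion on $\sigma_t$ follows from the one for $M\st$.

Let $L\st:H_0\ot H_1\ot H_2\to H_0\ot H$ be the unitary of (F6). For $a\in M_0\ot A$, for $\om$ in the set $\cI$ of
$M_0\ot M_1$ and for $y\in\cN_{\vfi_2}$, we claim that
$$L\st a\,(\xi(\om)\ot\la_2(y))=(\hat\la_0\ot\la)\bigl((\om\ot\io)(Za)\,y\bigr).$$
If $a=x\ot y'$, this is (F6) for $x\om$ and $y'y$. The general case follows from Kaplansky's density theorem,
because GNS-maps are closed for the $\sigma$-strong$^*$ and norm topologies.

For $X\in\cX$ take $a_X=Z_0^*(1\ot X)\in M_0\ot A$, so that $Za_X=W_0X$. With $\om=\om_0\ot\om_1$ the right hand side
of the claim becomes $\xi_0(\om_0)\ot\la((\om_1\ot\io)(X)y)$. So $L_X$ exists and $L\st a_X=1\ot L_X$. The formula
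$L_{(1\ot y)X}=yL_X$ is clear from the definition, and \eqref{right} is inherited from $L\st$. Finally,
$a_X^*a_{X'}=1\ot X^*X'$, and $\sum_ia_{X_i}a_{X_i}^*=1$ for a frame.
\end{proof}

Since $p$ has central support $1$, the formula $\pi_r(J_1xJ_1\ot J_2yJ_2)=\Jh x\Jh\,JyJ$ defines an isomorphism
$\pi_r$ of $A'$ onto $N_1\vee N_2$. Put $u=J\Jh$ and $w=J_1\Jh_1\ot J_2\Jh_2$. The squares of both unitaries are
scalars, $w^*Aw=A'$, and by (F1)
\begin{equation}\label{left}
\pi_\ell(a):=u\,\pi_r(w^*aw)\,u^*\qquad\text{satisfies}\qquad\pi_\ell(x\ot y)=xy .
\end{equation}
So $\pi_\ell$ is an isomorphism of $A$ onto $M_1\vee M_2$.

\begin{proposition}\label{commutant}
We have $(N_1\vee N_2)'=M_1\vee M_2$.
\end{proposition}
\begin{proof}
Let $N=N_1'\cap N_2'$, which contains $M_1$ and $M_2$. The unitary $\tilde V=(J\ot J)\Sigma W\Sigma(J\ot J)$ belongs to
$\Mh\ot M'$, and $\kappa(z)=\tilde V(1\ot z)\tilde V^*$ equals $\deh\op(z)$ for $z\in\Mh$
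\cite[Proposition 1.4]{VV}. Also $\kappa(z)=1\ot z$ if and only if $z\in M$. As $M\vee\Mh=B(H)$, the map $\kappa$ is an
action of $(\Mh,\deh\op)$ on $B(H)$. By \eqref{commutants},
$$\kappa(N_2')\subset M_1\ot N_2',\qquad\kappa(N_1')\subset\Mh\ot N_1' .$$
So $\kappa$ restricts to an action of $(M_1,\de_1\op)$ on $N$, with $N^\kappa=M\cap N_1'=M_2$. The unitary
$\Wh_1\in\Mh_1\ot M_1\subset\Mh_1\ot N$ satisfies $(\io\ot\kappa)(\Wh_1)=\Wh_{1,12}\Wh_{1,13}$. Applying (F3) to
$(\Mh_1,\deh_1)$ gives $N=M_1\vee M_2$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
An extension is cleft if and only if $M_1\vee M_2$ acts standardly on $H$, that is, if and only if some unitary
$H_1\ot H_2\to H$ intertwines $x\ot y$ and $xy$ for all $x\in M_1$, $y\in M_2$.
\end{theorem}
\begin{proof}
By \eqref{left}, the condition is equivalent to the existence of a unitary $L_0:H_1\ot H_2\to H$ with
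$L_0a=\pi_r(a)L_0$ for all $a\in A'$. If $X\in\cX$ is unitary, we can take $L_0=L_X$. Conversely, let $L_0$ be given,
and let $X$ be a frame with associated row $L$. The column $b=L^*L_0$ commutes with $A'$, so it has entries in $A$. It
satisfies $b^*b=1$ and $bb^*=p$. Therefore $Xb$ is a unitary in $\cX$.
\end{proof}

\begin{corollary}\label{infinite}
If $M_1$ or $M_2$ is properly infinite, every extension is cleft.
\end{corollary}
\begin{proof}
Both $M_1\vee M_2\cong A$ and its commutant $N_1\vee N_2\cong A'$ are properly infinite. As $H$ is separable, they
act standardly.
\end{proof}

\section{Generalized bicrossed products}

\subsection{Generalized matched pairs}

We consider normal $*$-homomorphisms $m:A\to B(K)\ot A$ which need not be unital, where $K$ is a Hilbert space.
Each application of $m$ creates a copy of $K$, and we use the following conventions.

Copies of $K$ are not counted as legs. We write $m_{ij}$ for $m$ applied to the legs $i$ and $j$, and call $K_{i,j}$ the
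copy that it creates. When a comultiplication later splits one of these legs, the copy is renamed accordingly. Thus
$(\de_1\ot\io)m(a)$ acts on $K_{12,3}$, and $m_{23}m_{13}(\de_1\ot\io)(a)$ acts on $K_{1,3}\ot K_{2,3}$. Homomorphisms are
applied entrywise to matrices, and a matrix acts as the identity on the copies that it does not involve.

We say that $c$ \emph{intertwines} $f$ with $g$ if $c^*c=f(1)$ and $cf(\cdot)c^*=g$.

\begin{definition}\label{matching}
A \emph{generalized matching} of $(M_1,\de_1)$ and $(M_2,\de_2)$ is a triple $(m,\cU,\cV)$ with the following properties.
\begin{itemize}
\item $m:A\to B(K)\ot A$ is a normal faithful $*$-homomorphism, and $p=m(1)$ has central support $1$.
\item $\cU\in B(K_{12,3},K_{1,3}\ot K_{2,3})\ot M_1\ot M_1\ot M_2$ intertwines $(\de_1\ot\io)m$ with
$m_{23}m_{13}(\de_1\ot\io)$.
\item $\cV\in B(K_{1,23},K_{1,2}\ot K_{1,3})\ot M_1\ot M_2\ot M_2$ intertwines $(\io\ot\de_2\op)m$ with
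$m_{12}m_{13}(\io\ot\de_2\op)$.
\item The following identities hold:
\begin{align}
m_{34}(\cU_{124})\,(\de_1\ot\io\ot\io)(\cU)&=\cU_{234}\,(\io\ot\de_1\ot\io)(\cU),\label{cU}\\
m_{12}(\cV_{134})\,(\io\ot\io\ot\de_2\op)(\cV)&=\cV_{123}\,(\io\ot\de_2\op\ot\io)(\cV),\label{cV}\\
m_{23}m_{13}(\cU_{124})\,\cU_{123}\,(\de_1\ot\io\ot\io)(\cV)
&=m_{23}m_{24}(\cV_{134})\,\cV_{234}\,(\io\ot\io\ot\de_2\op)(\cU).\label{cUV}
\end{align}
\end{itemize}
We put $\al(y)=m(1\ot y)$ and $\be(x)=m(x\ot1)$.
\end{definition}

In \eqref{cUV} the legs $1,2$ carry $M_1$ and the legs $3,4$ carry $M_2$. Both sides map $K_{12,34}$ to
$K_{1,3}\ot K_{1,4}\ot K_{2,3}\ot K_{2,4}$: they are the two ways of cutting a square into four.

\begin{lemma}\label{gauge}
Let $(m,\cU,\cV)$ be a generalized matching and let $\cR\in B(K,K')\ot A$ satisfy $\cR^*\cR=p$. Then
\begin{equation}\label{equiv}
\begin{gathered}
m'=\cR\,m(\cdot)\,\cR^*,\qquad\cU'=\cR_{23}\,(\io\ot\al)(\cR)\,\cU\,(\de_1\ot\io)(\cR^*),\\
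\cV'=\cR_{12}\,(\be\ot\io)(\cR)\,\cV\,(\io\ot\de_2\op)(\cR^*)
\end{gathered}
\end{equation}
is a generalized matching.
\end{lemma}
\begin{proof}
A \emph{word} $w$ is a composite of maps $m_{ij}$ and of comultiplications of single legs. Let $w'$ be the same composite
formed with $m'$. Put $\cR_w=\cR_{ij}$ if $w=m_{ij}$, put $\cR_w=1$ if $w$ is a comultiplication, and let
$\cR_{vw}=\cR_v\,v(\cR_w)$. Then $\cR_w$ intertwines $w$ with $w'$. It does not change when $w$ is rewritten by
coassociativity, or by exchanging two consecutive maps that act on disjoint legs.

If $c$ intertwines $w_1$ with $w_2$, then $c':=\cR_{w_2}c\,\cR_{w_1}^*$ intertwines $w_1'$ with $w_2'$. This operation
respects products, and it sends $\cU,\cV$ to the elements $\cU',\cV'$ of \eqref{equiv}. For a word $v$, the element $v(c)$
intertwines $vw_1$ with $vw_2$, and $c\,w_1(v(1))$ intertwines $w_1v$ with $w_2v$. We compute
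$$v(c)'=\cR_v\,v(c')\,\cR_v^*=v'(c'),\qquad
\bigl(c\,w_1(v(1))\bigr)'=\cR_{w_2}\,c\,w_1(\cR_v\cR_v^*)\,\cR_{w_1}^*=c'\,w_1'(v'(1)).$$
Each factor in \eqref{cU}--\eqref{cUV} arises from $\cU$ or $\cV$ by these two operations, the projection $w_1(v(1))$
being absorbed by the neighbouring factor. The two sides of each identity intertwine the same pair of words. In
\eqref{cUV}, for instance, these are $(\de_1\ot\de_2\op)m$ and $m_{23}m_{13}m_{24}m_{14}(\de_1\ot\de_2\op)$. Hence the
operation $c\mapsto c'$ turns the three identities into those for $(m',\cU',\cV')$. Finally, $m'(1)$ is equivalent to $p$
and so has central support $1$.
\end{proof}

Two generalized matchings related by \eqref{equiv} are called \emph{equivalent}. The inverse transformation is given by
$\cR^*$. For cocycle matchings this is the relation of \cite[Proposition 3.7]{VV}.

\subsection{The construction}

Fix a generalized matching and put $H=p(K\ot H_1\ot H_2)$. We regard $\al$ and $\be$ as unital representations on $H$.
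Define
$$\Xt=W_{1,12}\,\cU^*,\qquad\Yt=\cV\,\Wh_{2,23}.$$
In $\Xt$ we identify $K_{2,3}$ and $K_{12,3}$ with the factor $K$ of $K\ot H_1\ot H_2$, and treat $K_{1,3}$ as a row index.
In $\Yt$ we identify $K_{1,2}$ and $K_{1,23}$ with this factor, and treat $K_{1,3}$ as a column index. The initial and
final projections of $\cU$ and $\cV$ give
\begin{equation}\label{supports}
\Xt\Xt^*=p_{23},\qquad\Xt^*\Xt=(\io\ot\al)(p),\qquad\Yt^*\Yt=p_{12},\qquad\Yt\Yt^*=(\be\ot\io)(p).
\end{equation}
So $\Xt$ is a coisometric row with entries in $M_1\ot B(H)$, and $\Yt$ is an isometric column with entries in
$B(H)\ot M_2$.

\begin{definition}
On $H\ot H$ we define
$$\Wh=(\be\ot\io)(\Xt)\;(\io\ot\al)(\Yt),\qquad W=\Sigma\Wh^*\Sigma .$$
Let $M$ and $\Mh$ be the $\sigma$-weak closures of $\{(\om\ot\io)(\Wh)\}$ and $\{(\io\ot\om)(\Wh)\}$, where
$\om\in B(H)_*$. Put $\de(z)=W^*(1\ot z)W$ for $z\in M$.
\end{definition}

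By \eqref{supports}, the initial projection of the first factor of $\Wh$ and the final projection of the second both equal
$(\be\ot\al)(p)$. So $\Wh$ is unitary.

\begin{lemma}\label{covariance}
For matchings related by \eqref{equiv}, the operator $\cR$ is a unitary between the two spaces $H$, and
$$\Xt'=\cR_{23}\,\Xt\,(\io\ot\al)(\cR^*)\,\cR_{23}^*,\qquad\Yt'=\cR_{12}\,(\be\ot\io)(\cR)\,\Yt\,\cR_{12}^*,\qquad
\Wh'=(\cR\ot\cR)\Wh(\cR\ot\cR)^*.$$
\end{lemma}
\begin{proof}
The first two formulas follow from \eqref{equiv}, since $W_{1,12}(\de_1\ot\io)(\cR)=\cR_{23}W_{1,12}$ and
$(\io\ot\de_2\op)(\cR^*)\Wh_{2,23}=\Wh_{2,23}\cR_{12}^*$. Inserting them into $\Wh'$ produces the middle factor
$(\be\ot\al)(\cR^*\cR)$, which is absorbed by \eqref{supports}.
\end{proof}

The next lemma allows us to cancel a direct factor.

\begin{lemma}\label{cancel}
Let $\Wh$ be any unitary on $H\ot H$, and define $W,M,\Mh,\de$ from it as above. Suppose that $W_0\Wh$ is the unitary
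$\Wh\st$ of a l.c.\ quantum group $M\st$, for a GNS-construction on $H_0\ot H$. Then $(M,\de)$ is a l.c.\ quantum group
with multiplicative unitary $W$, for a GNS-construction on $H$, and $M\st$ is the tensor product $\Mh_0\ot M$.
\end{lemma}
\begin{proof}
Slicing with product functionals shows that $M\st$ is the $\sigma$-weakly closed span of the elements $b\ot z$ with
$b\in\Mh_0$, $z\in M$. Hence $1\ot M=M\st\cap(1\ot B(H))$ is a von Neumann algebra and $M\st=\Mh_0\ot M$. The
comultiplication of $M\st$ is the tensor product of $\deh_0$ and $\de$, so $\de(M)\subset M\ot M$. In the same way the dual is
$M_0\ot\Mh$, and $M_0\ot1$ is a quantum subalgebra of it.

By (F1), $M_0\ot1$ is invariant under $\operatorname{Ad}(P\st)^{it}$. So $1\ot M=M\st\cap(M_0\ot1)'$ is invariant under the
scaling group. The actions that (F4) attaches to $M_0\ot1$ are $\mu=\deh_0\ot\io$ and $\te=\deh_0\op\ot\io$, as one sees by
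applying them to $W\st=\Wh_0W$. Both have fixed point algebra $1\ot M$, which is therefore invariant under the unitary
antipode. By (F1), $(M,\de)$ is a l.c.\ quantum group.

Let $(H^c,\pi^c,\la^c)$ be a GNS-construction for its left Haar weight. For a suitable normalization, there is a unitary
$v:H_0\ot H^c\to H_0\ot H$ carrying $\hat\la_0\ot\la^c$ to the given GNS-map. It commutes with $\Mh_0\ot1$. It also commutes
with $M_0\ot1$, because the last formula of (F4) expresses the action of this algebra on both spaces through the same
map $\mu$. As $M_0\vee\Mh_0=B(H_0)$, we get $v=1\ot v_0$. Then $v_0\la^c$ is a GNS-map with multiplicative unitary $W$.
\end{proof}

\begin{theorem}\label{construction}
For every generalized matching, $(M,\de)$ is a l.c.\ quantum group with multiplicative unitary $W$ and dual $\Mh$. The maps
$\al:M_2\to M$ and $\be:M_1\to\Mh$ make it an extension of $(M_2,\de_2)$ by $(\Mh_1,\deh_1)$, which we call the
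\emph{generalized bicrossed product}. The entries of $\Xt$ lie in $M_1\ot M$ and those of $\Yt$ lie in $\Mh\ot M_2$.
Equivalent matchings give isomorphic extensions.
\end{theorem}
\begin{proof}
Let $m\st=\io\ot m$ on $M_0\ot A$, and extend $\cU$ and $\cV$ by $1$ in the legs that carry $M_0$. This gives a generalized
matching of $M_0\ot M_1$ and $M_2$. Its Hilbert space is $H_0\ot H$, and
$$\Xt\st=W_0\Xt,\qquad\Yt\st=\Yt,\qquad\Wh\st=W_0\Wh .$$
The projection $m\st(1)=1\ot p$ of $B(K)\ot M_0\ot A$ is properly infinite and has central support $1$. The same holds for
$e\ot1\ot1$, with $e\in B(K)$ of rank one. By separability the two are equivalent. So there is a row
$\cR\in B(K,\C)\ot M_0\ot A$ with $\cR^*\cR=1\ot p$ and $\cR\cR^*=1$. By Lemma \ref{gauge} it transforms the stabilized
matching into a cocycle matching.

Now apply (F5) and conjugate by $\cR^*$, using Lemma \ref{covariance}. We find that $W_0\Wh$ is the unitary $\Wh\st$ of a l.c.\
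quantum group $M\st$, which is an extension through $y\mapsto1\ot\al(y)$ and $\io\ot\be$. Moreover, the entries of $W_0\Xt$ lie in
$M_0\ot M_1\ot M\st$, and those of $\Yt$ lie in $\Mh\st\ot M_2$. Lemma \ref{cancel} gives the first assertion, together with
$M\st=\Mh_0\ot M$. It follows that $\al(M_2)\subset M$ and $\be(M_1)\subset\Mh$, that both maps preserve the comultiplications,
and that the entries of $\Xt$ and $\Yt$ are as stated. Exactness holds because
$$1\ot\al(M_2)=(\Mh_0\ot M)\cap(M_0\ot\be(M_1))'=1\ot\bigl(M\cap\be(M_1)'\bigr).$$
The last assertion follows from Lemma \ref{covariance}.
\end{proof}

\section{Extensions and generalized bicrossed products}

\subsection{From extensions to generalized matched pairs}

Let $X$ be a frame of an extension $(M,\de)$. The column $Y=X^*\Wh$ has entries in $\Mh\ot M_2$, and $\Wh=XY$, $Y^*Y=1$,
$YY^*=p$. Define
\begin{equation}\label{recipe}
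\begin{gathered}
\al(y)=X^*(1\ot y)X,\qquad\be(x)=Y(x\ot1)Y^*,\qquad m(x\ot y)=\be(x)\al(y),\\
\cU=X_{23}^*X_{13}^*(\de_1\ot\io)(X),\qquad\cV=Y_{12}Y_{13}(\io\ot\de_2\op)(Y^*).
\end{gathered}
\end{equation}
The matrix index of $X_{ij}$ or $Y_{ij}$ is the copy $K_{i,j}$.

\begin{proposition}\label{data}
The formulas \eqref{recipe} define a generalized matching, whose equivalence class does not depend on the frame.
\end{proposition}
\begin{proof}
Let $X'$ be a second frame and put $\cR=X'^*X$. This is a matrix over $A$ with $\cR^*\cR=p$, and $X'=X\cR^*$, $Y'=\cR Y$.
From $XX^*=1=Y^*Y$ we get
$$X_{23}^*\cR_{13}=(\io\ot\al)(\cR)X_{23}^*,\qquad Y_{12}\cR_{13}=(\be\ot\io)(\cR)Y_{12}.$$
Hence the data of $X'$ are obtained from those of $X$ by \eqref{equiv}. By Lemma \ref{gauge}, if one frame of an extension
yields a generalized matching, then all its frames yield equivalent generalized matchings.

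By Corollary \ref{stable} and (F6), this applies to $M\st$, and in particular to its frame $W_0X$. The associated column is again
$Y$. The legs of $W_0$ commute with those of $X$, and $(\de_0\ot\io)(W_0)=W_{0,13}W_{0,23}$. So the data of $W_0X$ are $1\ot\al$,
$\io\ot\be$, and the elements $\cU$, $\cV$ extended by $1$ in the legs that carry $M_0$. It follows that $m$ extends to a normal
faithful $*$-homomorphism $A\to B(K)\ot A$, and that $(m,\cU,\cV)$ has all the properties of Definition \ref{matching}.
\end{proof}

\begin{proposition}\label{onto}
The extension $(M,\de)$ is isomorphic to the generalized bicrossed product of the matching \eqref{recipe}.
\end{proposition}
\begin{proof}
Since $X^*$ and $Y$ are isometries, the formulas
$$\Phi(z)=X^*\te(z)X\quad(z\in M),\qquad\hat\Phi(z)=Y\eta(z)Y^*\quad(z\in\Mh)$$
define normal faithful $*$-homomorphisms with $\Phi(1)=\hat\Phi(1)=p$. Here the first leg of $X$ acts on $H_1$ and the second
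leg of $Y$ acts on $H_2$. Clearly $\Phi=\al$ on $M_2$ and $\hat\Phi=\be$ on $M_1$. By \eqref{translation},
$(\eta\ot\io)(Y)=Y_{13}\Wh_{2,23}$. Therefore
\begin{align*}
(\io\ot\Phi)(X)&=X_{23}^*W_{1,12}X_{13}X_{23}=W_{1,12}(\de_1\ot\io)(X^*)X_{13}X_{23}=\Xt,\\
(\hat\Phi\ot\io)(Y)&=Y_{12}Y_{13}\Wh_{2,23}Y_{12}^*=Y_{12}Y_{13}(\io\ot\de_2\op)(Y^*)\Wh_{2,23}=\Yt .
\end{align*}
From $\Wh=XY$ we obtain
$$(\hat\Phi\ot\Phi)(\Wh)=(\be\ot\io)(\Xt)\,(\io\ot\al)(\Yt),$$
which is the unitary $\Wh$ of the bicrossed product. Taking slices, $\Phi$ and $\hat\Phi$ are isomorphisms onto the bicrossed
product and its dual. The map $\Phi$ preserves the comultiplications, because these are determined by
$(\io\ot\de\op)(\Wh)=\Wh_{12}\Wh_{13}$, and $\hat\Phi$ is its dual isomorphism.
\end{proof}

\subsection{The correspondence}

\begin{proposition}\label{back}
In the bicrossed product of a generalized matching $(m,\cU,\cV)$, the row $(\be\ot\io)(\Xt)$ is a frame, and \eqref{recipe}
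applied to it returns $(m,\cU,\cV)$.
\end{proposition}
\begin{proof}
By \eqref{supports}, $(\be\ot\io)(\Xt)^*\Wh=(\io\ot\al)(\Yt)$. So Theorem \ref{construction} shows that $(\be\ot\io)(\Xt)$ is a
frame, with associated column $(\io\ot\al)(\Yt)$. The intertwining properties of $\cU$ and $\cV$ give
\begin{align*}
\Xt^*(1\ot\al(y))\Xt&=\cU\,(\de_1\ot\io)\al(y)\,\cU^*=(\io\ot\al)\al(y),\\
\Yt(\be(x)\ot1)\Yt^*&=\cV\,(\io\ot\de_2\op)\be(x)\,\cV^*=(\be\ot\io)\be(x).
\end{align*}
So we recover $\al$ and $\be$. In the next computation $H_1$ and $H_2$ are counted as separate legs. By \eqref{cU} and \eqref{cV},
\begin{align*}
\Xt_{134}\Xt_{234}&=W_{1,13}W_{1,23}\,(\io\ot\de_1\ot\io)(\cU^*)\,\cU_{234}^*
=(\de_1\ot\io\ot\io)(\Xt)\;(\io\ot\io\ot\al)(\cU^*),\\
\Yt_{123}\Yt_{124}&=\cV_{123}\,(\io\ot\de_2\op\ot\io)(\cV)\,\Wh_{2,23}\Wh_{2,24}
=(\be\ot\io\ot\io)(\cV)\;(\io\ot\io\ot\de_2\op)(\Yt).
\end{align*}
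In view of \eqref{supports}, this says that we also recover $\cU$ and $\cV$.
\end{proof}

\begin{theorem}\label{main}
Let $(M_1,\de_1)$ and $(M_2,\de_2)$ be l.c.\ quantum groups. The generalized bicrossed product is a bijection from the set of
equivalence classes of generalized matchings onto the set of isomorphism classes of all extensions of $(M_2,\de_2)$ by
$(\Mh_1,\deh_1)$. Its inverse is given by \eqref{recipe}. An extension is cleft if and only if the corresponding class
contains a cocycle matching.
\end{theorem}
\begin{proof}
The two maps are well defined by Theorem \ref{construction} and Proposition \ref{data}, since an isomorphism of extensions carries
frames to frames. They are mutually inverse by Propositions \ref{onto} and \ref{back}. The last statement follows from (F5) and (F6).
\end{proof}

Although Definition \ref{matching} asks only for an embedding, $m$ is always a Morita self-equivalence of $A$.

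\begin{corollary}
For every generalized matching, $m(A)=p(B(K)\ot A)p$.
\end{corollary}
\begin{proof}
A cocycle matching comes from a unitary frame, by Proposition \ref{back}. So (F6) and Proposition \ref{commutant} give
$Lm(A)L^*=M_1\vee M_2=(LA'L^*)'$, that is, $m(A)=A$. In general $\io\ot m$ is equivalent to a cocycle matching, as in the proof of
Theorem \ref{construction}. So its range is the full corner $M_0\ot p(B(K)\ot A)p$, and we conclude by slicing.
\end{proof}

\section{Extensions of Kac algebras and of l.c.\ groups}

\begin{theorem}\label{kac}
If the scaling groups of $(M_1,\de_1)$ and $(M_2,\de_2)$ are trivial, then every extension of $(M_2,\de_2)$ by $(\Mh_1,\deh_1)$ is
cleft, and hence a cocycle bicrossed product.
\end{theorem}

Nothing is assumed about the scaling group of the extension itself, which is non-trivial already in the examples of
\cite[Section 5]{VV}. We prepare the proof by three lemmas.

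\begin{lemma}\label{trace}
Let $(M,\de)$ have trivial scaling group, and suppose that $M$ is not properly infinite. Then $\vfi$ is a trace, $\delta$ is
affiliated with the center of $M$, and $\hat\nabla=\delta^{-1}$.
\end{lemma}
\begin{proof}
Let $\tr$ be a non-zero normal finite trace on $M$. We first show that
\begin{equation}\label{adinv}
(\tr\ot\io)(W^*(x\ot1)W)=\tr(x)1\qquad(x\in M).
\end{equation}
Take a unit vector $\zeta\in H$ and an orthonormal basis $(\zeta_n)$, and put $w_n=(\io\ot\om_{\zeta,\zeta_n})(W)$. The antipode equals
$R$, so $R(w_n)=(\io\ot\om_{\zeta,\zeta_n})(W^*)$. Hence $\sum_nR(w_n)^*R(w_n)=1$, that is, $\sum_nw_nw_n^*=1$. For $x\geq0$ we get
$$(\tr\ot\om_{\zeta,\zeta})(W^*(x\ot1)W)=\sum_n\tr(w_n^*xw_n)=\tr(x),$$
which proves \eqref{adinv}.

The relation $\de\sigma_t=(\tau_t\ot\sigma_t)\de$ shows that $v_t=W^*(\sigma_t\ot\io)(W)$ satisfies $(\de\ot\io)(v_t)=(v_t)_{23}$. So
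$v_t=1\ot u_t$ with $u_t\in\Mh$. On the support of $\tr$ we can write $\vfi=\tr(h\,\cdot)$, and there $\sigma_t=\operatorname{Ad}h^{it}$.
Thus $W^*(h^{it}\ot1)W=h^{it}\ot u_t$. By \eqref{adinv}, $\tr(h^{it})1=\tr(h^{it})u_t$. So $u_t=1$ for small $t$, and $(\sigma_t)$ is trivial.

Now $\vfi$ and $\vfi R$ are both traces, so $\delta$ is central. Since $P=1$, formula \eqref{modular} gives $\hat\nabla=\delta^{-1}$.
\end{proof}

By Corollary \ref{infinite} and Lemma \ref{trace} we may assume from now on that $\vfi_1$ and $\vfi_2$ are traces. Let $\cZ$ be the common
center of $M_1\vee M_2$ and $N_1\vee N_2$. It contains the centers of the four algebras and is generated by those of $N_1$ and $N_2$. So it
is preserved by $J$ and $\Jh$, and it is also generated by the centers of $N_1$ and $M_2$. For $x$ affiliated with the center of $M_1$ we
write $\bar x=\Jh x^*\Jh$. On the center of $A$ we then have $\pi_r(x\ot y)=\bar x\,Jy^*J$.

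\begin{lemma}\label{central}
The operator $\nabla$ is affiliated with $\cZ$.
\end{lemma}
\begin{proof}
By Proposition \ref{gns}, $\nabla^{it}$ commutes with $M_2$, and hence with $N_2$. By (F1), $P^{it}$ commutes with $M_1$, and hence with
$N_1$. Proposition \ref{gns} for the dual extension shows that $\hat\sigma_t$ is trivial on $M_1$. So is
$\hat R\hat\sigma_{-t}\hat R=\operatorname{Ad}\hat\delta^{it}\circ\hat\sigma_t$. Thus $\hat\delta^{it}$ commutes with $M_1$. It follows that
$\Jh\hat\delta^{it}\Jh\in\Mh'$ commutes with both $N_1$ and $M_1$. By \eqref{modular}, $\nabla^{it}$ commutes with all four algebras, and we apply
Proposition \ref{commutant}.
\end{proof}

Fix a frame $(X_i)$ and write $L_i=L_{X_i}$. By Propositions \ref{gns} and \ref{commutant}, $L^*(M_1\vee M_2)L=p(B(K)\ot A)p$. So
$$\Tr_H(z)=\sum_i(\vfi_1\ot\vfi_2)(L_i^*zL_i)$$
is a n.s.f.\ trace on $M_1\vee M_2$. Call $(e,f)$ \emph{admissible} if $e\in M_1$ and $f\in M_2$ are central projections of finite trace and
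$\delta_1^{-1}e$ is bounded.

\begin{lemma}\label{formula}
If $(e,f)$ is admissible, then $\Tr_H(\nabla\,\bar ef)=\vfi_1(\delta_1^{-1}e)\,\vfi_2(f)$.
\end{lemma}
\begin{proof}
We use twice the standard fact that $\psi(bb^*)=\|\nabla_\psi^{1/2}\la_\psi(b)\|^2\in[0,+\infty]$ for a n.s.f.\ weight $\psi$ and $b\in\cN_\psi$.
Put $\om=\vfi_1(e\,\cdot)$ and $\om'=\vfi_1(\delta_1^{-1}e\,\cdot)$. Then $\om\in\cI_1$ and $\xi_1(\om)=\la_1(e)$.

Let $X\in\cX$ and $a=(\om\ot\io)(X)$. Take $\zeta\in H$ and an orthonormal basis $(\zeta_n)$, and put $x_n=(\io\ot\om_{\zeta_n,\zeta})(X)$. From
$(\io\ot\te)(X)=W_{1,12}X_{13}$ we get $(\io\ot\om_{\zeta_n,\zeta})\te(a)=\lambda_1(x_n\om)$, and $\hat\la_1(\lambda_1(x_n\om))=\la_1(x_ne)$. Since
$\hat\nabla_1=\delta_1^{-1}$ and $\om'$ is a trace,
$$\om_{\zeta,\zeta}(T(aa^*))=\sum_n\hat\vfi_1\bigl(\lambda_1(x_n\om)\lambda_1(x_n\om)^*\bigr)=\sum_n\om'(x_n^*x_n)=\sum_n\om'(x_nx_n^*)
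=(\om'\ot\om_{\zeta,\zeta})(XX^*).$$
So $T(aa^*)=(\om'\ot\io)(XX^*)$. In particular, this element belongs to $M_2$.

Now take $X=(1\ot f)X_i(1\ot q)$, where $q\in M_2$ is a projection of finite trace. Then $a\in\cN_\vfi$ and $\la(a)=fL_i(\la_1(e)\ot\la_2(q))$.
The equality $\vfi_2(T(aa^*))=\|\nabla^{1/2}\la(a)\|^2$ reads
$$\vfi_2\Bigl((\om'\ot\io)\bigl((1\ot f)X_i(1\ot q)X_i^*(1\ot f)\bigr)\Bigr)
=(\vfi_1\ot\vfi_2)\bigl((1\ot q)\,L_i^*\,\nabla\bar ef\,L_i\,(1\ot q)\bigr).$$
Let $q$ increase to $1$. Both sides increase to the same expressions with $q=1$, the right one by the trace property. Summing over $i$ and using
$\sum_iX_iX_i^*=1$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kac}]
By Theorem \ref{criterion} we have to show that $M_1\vee M_2$ acts standardly.

{\bf 1. The finite parts.} Let $z(N)$ be the largest finite central projection of a von Neumann algebra $N$. Then
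$z(M_1\vee M_2)=z(M_1)z(M_2)$ and $z(N_1\vee N_2)=z(N_1)z(N_2)$. A n.s.f.\ trace is semifinite on the center of the finite part. So there is a
sequence of admissible pairs for which $\bar ef$ increases to $z(N_1)z(M_2)$. By Lemmas \ref{central} and \ref{formula}, $\Tr_H(\nabla\,\cdot)$ is a
normal faithful trace on $M_1\vee M_2$ which is finite on these central projections. Hence
$$z(N_1)z(M_2)\leq z(M_1)z(M_2).$$
Conjugation by $\Jh$ gives the reverse inequality, so we have equality. Conjugating it by $J$ gives $z(N_1)z(N_2)=z(M_1)z(N_2)$, and applying it to
the dual extension gives $z(M_1)z(N_2)=z(M_1)z(M_2)$. So the four products are one projection $z\in\cZ$, which commutes with $J$ and $\Jh$.

On $(1-z)H$, both $M_1\vee M_2$ and its commutant are properly infinite, so they act standardly. On $zH$ both are finite, and we now restrict
everything to $zH$.

{\bf 2. The coupling function.} Let $d$ be the center valued dimension of $zH$ over $N_1\vee N_2$. It is a positive non-singular operator affiliated
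with $\cZ z$, which depends only on the algebra $(N_1\vee N_2)z$ acting on $zH$. The dimension over the commutant is $d^{-1}$, and the action is
standard if and only if $d=1$. In terms of the center valued trace $E$ on the finite part of $A$, Proposition \ref{gns} gives
$d=\sum_i\pi_r(E(X_i^*X_i))$.

Let $\nu$ be the n.s.f.\ trace on $\cZ z$ that corresponds to $\vfi_1\ot\vfi_2$ under $\pi_r$. Then $\Tr_H(c)=\nu(dc)$ for positive $c\in\cZ z$. Put
$\nu'(c)=\nu(JcJ)$. For positive central $x\in M_1$ we have $J\bar xJ=\overline{R_1(x)}$, and $\vfi_1R_1=\vfi_1(\delta_1\,\cdot)$. Hence
$\nu'(\bar xf)=\vfi_1(\delta_1x)\vfi_2(f)$ whenever $\bar xf\in\cZ z$. So Lemma \ref{formula} says that
$$\nu(d\,\nabla\,\bar ef)=\nu'(\bar\delta_1^{\,-2}\,\bar ef)<\infty$$
for all admissible pairs. The projections $\bar ef$ are closed under products, generate $\cZ z$, and contain a sequence increasing to $z$. By the
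uniqueness theorem for measures,
$$d=\nabla^{-1}\;\bar\delta_1^{\,-2}\;\frac{\mathrm d\nu'}{\mathrm d\nu}.$$

{\bf 3. The symmetries.} Conjugation by $J$ inverts each of these three factors. Indeed $J\nabla J=\nabla^{-1}$ and $R_1(\delta_1)=\delta_1^{-1}$, and $J$
exchanges $\nu$ and $\nu'$. So $JdJ=d^{-1}$. The dual extension satisfies the same hypotheses and has the same algebra $N_1\vee N_2$, so also
$\Jh d\Jh=d^{-1}$. Therefore $u=J\Jh$ commutes with $d$. On the other hand, $u$ conjugates $N_1\vee N_2$ onto its commutant, by \eqref{left} and
Proposition \ref{commutant}. This gives $udu^*=d^{-1}$. Hence $d=1$.
\end{proof}

\begin{corollary}
An extension is a cocycle bicrossed product whenever its two ends are Kac algebras, and whenever its middle term has trivial scaling group. In
particular, let $G_1$ and $G_2$ be second countable l.c.\ groups. Then every extension of $L^\infty(G_2)$ by the group von Neumann algebra of $G_1$ is
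given by a matched pair $G_1,G_2\subset G$ and an element of its Kac cohomology group.
\end{corollary}
\begin{proof}
Kac algebras have trivial scaling group. If $(\tau_t)$ is trivial, then so is $(\hat\tau_t)$, and so are their restrictions to $M_2$ and $M_1$. Thus Theorem
\ref{kac} applies in both cases. The stated description of the cleft extensions of l.c.\ groups is given in \cite[Section 3.1]{BSV}.
\end{proof}

\section{An extension which is not cleft}

We use Woronowicz' Tannaka--Krein duality in the form presented in \cite[Chapter 2]{NT}. Let $q\in(-1,0)$ satisfy $q+q^{-1}=-3$, and let $\cC$ be the
representation category of $SU_q(2)$, with fundamental object $v$. The canonical fiber functor $F_a$ of $\cC$ has $\dim F_a(v)=2$. By
\cite[Section 5]{BDV}, $SU_q(2)$ is monoidally equivalent to the free orthogonal quantum group $O_3^+$, and this gives a unitary fiber functor $F_b$ with
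$\dim F_b(v)=3$. The functor $F=F_a\boxtimes F_b$ on $\cC\boxtimes\cC$ defines the compact quantum group $\mathbb K=SU_q(2)\times O_3^+$.

The flip $V\mapsto V^\flat$ is an action of $\Z/2\Z$ on $\cC\boxtimes\cC$. Let $\cD$ be its equivariantization, that is, the representation category of
$(SU_q(2)\times SU_q(2))\rtimes\Z/2\Z$. Its objects are the pairs $(V,s)$, where $s:V^\flat\to V$ is a unitary with $s\,s^\flat=1$. The forgetful functor
$Q:\cD\to\cC\boxtimes\cC$ is a unitary tensor functor, with adjoint $\operatorname{Ind}V=V\oplus V^\flat$. Let $\mathbb G$ be the compact quantum group defined by
the fiber functor $FQ$ on $\cD$.

\begin{theorem}\label{example}
The quantum group $\mathbb G$ is an extension of $\Z/2\Z$ by $SU_q(2)\times O_3^+$, and this extension is not cleft.
\end{theorem}
\begin{proof}
Put $M=L^\infty(\mathbb G)$, and let $M_1$ be the dual of $L^\infty(\mathbb K)$. Then $M_1$ and $\Mh$ are the algebras of bounded natural endomorphisms of $F$ and
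of $FQ$. Composition with $Q$ is a normal unital $*$-homomorphism $M_1\to\Mh$. It preserves the comultiplications because $Q$ is a tensor functor, and it is
faithful because every $V$ is a subobject of $Q(\operatorname{Ind}V)$. So $\mathbb K$ is a quantum subgroup of $\mathbb G$, and $Q$ is restriction of
representations.

By (F4), $M\cap M_1'$ is the fixed point algebra of translation by $\mathbb K$. It is the $\sigma$-weakly closed span of the matrix coefficients of irreducible
representations of $\mathbb G$ in which the vector on the side of the translation is $\mathbb K$-invariant. An irreducible object of $\cD$ has a non-zero
$\mathbb K$-invariant vector if and only if it is a subobject of $\operatorname{Ind}\mathbf1=(\mathbf1,1)\oplus(\mathbf1,-1)$. Hence $M_2:=M\cap M_1'$ is spanned by $1$
and a group-like unitary of order two. So $M_2=L^\infty(\Z/2\Z)$, and we have an extension.

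Let $V=v\boxtimes\mathbf1$, and let $e\in M_1$ be the corresponding minimal central projection. As $\dim F(V)=2$, the rank of $e\ot1$ on $H_1\ot H_2$ is
$2^2\cdot2=8$. Since $V\not\cong V^\flat$, Frobenius reciprocity shows that $\operatorname{Ind}V$ is irreducible, and that it is the only irreducible representation of
$\mathbb G$ whose restriction contains $V$. It contains $V$ once, and its dimension is
$$\dim F(v\boxtimes\mathbf1)+\dim F(\mathbf1\boxtimes v)=2+3=5 .$$
By the Peter--Weyl decomposition it occurs five times in $H$. So $e$ has rank $2\cdot5=10$ on $H$. By Theorem \ref{criterion} the extension is not cleft.
\end{proof}

\begin{remark}
In this example $M_2$ has trivial scaling group. The criterion of Theorem \ref{criterion} is symmetric in $M_1$ and $M_2$, so the dual extension is not cleft either.
Thus neither of the two hypotheses of Theorem \ref{kac} can be omitted. By Theorem \ref{main}, the matching of $\mathbb G$ is not equivalent to any cocycle matching.
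\end{remark}

\end{document}
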